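\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mb}{\overline{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A sharp range for local inertness of Poincar\'e duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $(m-1)$-connected, $n$-dimensional Poincar\'e duality complex, $m\geq 2$, whose rational cohomology needs at least two generators. We prove that the attaching map for its top cell is inert away from $2$ and the primes $p\leq (n-2m+2)/2$, except that in one special case certain torsion primes are also inverted. The bound is attained for every odd $m$ and every odd prime. This extends a theorem of Basu, Chenery, Huang, Stanton and Theriault to all such complexes and lowers its bound. We also prove that, over any field, the attaching map is homologically inert if and only if the cohomology over that field needs at least two generators, which removes the restriction on the characteristic in a theorem of F\'elix and Tanr\'e. Along the way we show that, for a simply-connected finite complex $X$, the space $\Sigma^3\Omega X$ is a wedge of spheres and Moore spaces away from an explicit finite set of primes.
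\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Attaching a cell to a space usually creates homotopy classes as well as killing them, and it is natural to ask when nothing is created. For a simply-connected $n$-dimensional Poincar\'e duality complex $M$, write
\[S^{n-1}\xrightarrow{\ f\ }\Mb\xrightarrow{\ i\ }M\]
for the homotopy cofibration that attaches the top cell to the $(n-1)$-skeleton. Following~\cite{T1}, call $f$ \emph{inert} if $\Omega i$ has a right homotopy inverse. For a field $\KK$, call $f$ \emph{$\KK$-inert} if $\Omega i$ is surjective in homology with coefficients in $\KK$. An algebra is \emph{monogenic} if it is generated by one element.

Halperin and Lemaire~\cite{HL} showed that $f$ is rationally inert unless $H^*(M;\QQ)$ is monogenic. F\'elix and Tanr\'e~\cite{FT} obtained the corresponding statement on $\KK$-inertness for closed manifolds when the characteristic exceeds a bound that depends, in general, on the dimension and the Betti numbers.

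For inertness itself, suppose that $M$ is $(m-1)$-connected, with $2\leq m<n$, and that $H_m(M;\ZZ)$ has a $\ZZ$-summand. When $m$ is odd, Theriault~\cite[Theorem 6.3]{T2} proved that $f$ is inert away from the primes $p\leq (n-m+3)/2$. Basu, Chenery, Huang, Stanton and Theriault~\cite[Theorem 1.1]{BCHST} treated even $m$. They need torsion-freeness in low degrees, and further conditions which produce a rational homotopy class of odd degree at most $2m-1$. Their bound is at least $(n-m+3)/2$ and grows linearly with the Betti numbers. There are also local results for $n\leq 3m-1$ in~\cite{ST,H2}, and integral results for special families in~\cite{BT,T2,H1}.

In this paper we treat every $M$ allowed by the theorem of Halperin and Lemaire. One case needs a correction term. If $4$ divides $n$ and $\widetilde H_*(M;\QQ)$ is nonzero exactly in degrees $n/2$ and $n$, let $h(M)$ be the largest integer that divides every element in the image of the Hurewicz map
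\[\pi_{n/2}(M)\longrightarrow H_{n/2}(M;\ZZ)/\text{torsion}.\]
In all other cases put $h(M)=1$.

\begin{theorem}
\label{thm:main}
Let $M$ be an $(m-1)$-connected, $n$-dimensional Poincar\'e duality complex, $m\geq 2$, such that $H^*(M;\QQ)$ is not monogenic. Then $f$ is inert when localised away from the primes
\[p\leq\frac{n-2m+2}{2}\]
and the primes dividing $2h(M)$.
\end{theorem}

By the Hurewicz theorem, $h(M)=1$ whenever $H_m(M;\ZZ)$ has a $\ZZ$-summand. So Theorem~\ref{thm:main} contains both parts of~\cite[Theorem 1.1]{BCHST}, with a smaller bound that is independent of the Betti numbers. For example, when $n=6$ and $H_2(M;\ZZ)\cong\ZZ^r$, the primes $p\leq 3+r/2$ are inverted in~\cite{BCHST}. Here only $2$ is inverted, and torsion is allowed.

The hypothesis on $H^*(M;\QQ)$ is necessary. The bound is sharp: for every odd $m\geq 3$ and every odd prime $p$ there is a manifold with $p=(n-2m+2)/2$ for which $f$ is not inert at $p$ (Proposition~\ref{prop:sharp}). We do not know whether the primes dividing $h(M)$ have to be inverted. Each of them occurs as torsion in $H_*(M;\ZZ)$.

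The proof uses two further results. The first settles homological inertness in all characteristics.

\begin{theorem}
\label{thm:field}
Let $M$ be a simply-connected Poincar\'e duality complex of positive dimension and let $\KK$ be any field. Then $f$ is $\KK$-inert if and only if $H^*(M;\KK)$ is not monogenic.
\end{theorem}

The second does not involve duality.

\begin{theorem}
\label{thm:split}
Let $p$ be an odd prime and let $X$ be an $(m-1)$-connected finite complex, $m\geq 2$, of dimension at most $m+2p-3$. Localised away from the primes less than $p$, the space $\Sigma^3\Omega X$ is homotopy equivalent to a wedge of spheres and Moore spaces.
\end{theorem}

In particular, all reduced power operations of positive degree vanish on $H^*(\Omega X;\FF_p)$. The vanishing of $p$-th powers at large primes is due to Anick~\cite{A}.

Our starting point is an idea of Theriault~\cite{T2}, who detects inertness with the co-action $\Mb\to\Mb\vee S^{n-m}$ that pinches a cell of highest dimension. We need co-actions $\Mb\to\Mb\vee Z$ that do not come from pinching cells. Duality supplies them stably, in a form analogous to Turaev's intersection pairing on a punctured surface~\cite{Tu} and its higher-dimensional relatives~\cite{MT}. We desuspend them using the familiar device of separating the layers of the Goodwillie tower by eigenvalues of degree maps. The outcome is a map from the homotopy fibre of $i$ to a wedge of spheres and Moore spaces which is split injective in homology and kills the connecting map.

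Section~\ref{sec:field} proves Theorem~\ref{thm:field}. Section~\ref{sec:coact} desuspends co-actions, and Section~\ref{sec:split} proves Theorem~\ref{thm:split}. These are combined in Section~\ref{sec:local} to prove Theorem~\ref{thm:main}. Section~\ref{sec:moore} gives an application to Moore's Conjecture, and Section~\ref{sec:sharp} gives the non-inert examples.

\section{Inertness over a field}
\label{sec:field}

In this section we extract from duality the maps used throughout the paper, and prove Theorem~\ref{thm:field}. We begin with conventions.

Loop spaces are modelled by topological groups. Actions are in the Borel sense, and all mapping spaces are derived. A map is $c$-connected if its homotopy fibre is $(c-1)$-connected. Let $X$ be a simply-connected finite complex with one vertex and put $G=\Omega X$. Let $C$ be the pointed left $G$-space obtained from $EG$ by collapsing one orbit. Then $\widetilde H_*(C)\cong\widetilde H_{*-1}(G)$ as left $H_*(G)$-modules. For a pointed $G$-space or a $G$-spectrum $Y$, put
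\[\Sec(Y)=\Map_G(C,Y)=\mathrm{hofib}(Y^{hG}\to Y).\]
This is the space, or spectrum, of based sections of the associated fibration over $X$. It is a finite homotopy limit, built from one copy of $\Omega^lY$ for each cell of $X$ of dimension $l>0$. Hence on spectra $\Sec$ commutes with passing to chains, and a $(\dim X)$-connected $G$-map induces a surjection on $\pi_0\Sec$.

Now take $X=\Mb$, so that $G=\Omega\Mb$. If $n\leq 3$ then $M$ is a sphere and Theorem~\ref{thm:field} is clear, so assume $n\geq 4$. Let $\omega\in H_{n-2}(G)$ be the Hurewicz image of the adjoint of $f$. Pulling $EG$ back along $f$ gives a $G$-map
\[\tilde f\colon S^{n-1}\wedge G_+\longrightarrow C\]
which sends the bottom class to $\pm\omega$. The homotopy fibre of $i$ is $F=\Omega M\times_GEG$, and the connecting map $\partial\colon\Omega M\to F$ is the inclusion of an orbit. Inducing $\tilde f$ along $\Omega i$ gives a map $S^{n-1}\wedge\Omega M_+\to F/\Omega M$, where $F/\Omega M$ denotes the cofibre of $\partial$.

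\begin{lemma}
\label{lem:fibre}
With any coefficients, the map $\widetilde H_*(S^{n-1}\wedge\Omega M_+)\to\widetilde H_*(F/\Omega M)$ is the composite of an isomorphism onto $\widetilde H_*(F)$ and the map induced by $F\to F/\Omega M$.
\end{lemma}

\begin{proof}
The path space of $M$ is contractible, and it is the homotopy pushout of $F\leftarrow S^{n-1}\times\Omega M\to D^n\times\Omega M$. By the Mayer--Vietoris sequence, $[S^{n-1}]\times H_*(\Omega M)$ maps isomorphically onto $\widetilde H_*(F)$. Collapsing the fibre over the base point gives the factorisation.
\end{proof}

Both $M$ and the pair $(\Mb,S^{n-1})$ satisfy Poincar\'e duality. As is well known (compare~\cite{FHT}), duality then also holds with coefficients in a bounded below differential graded module $V$ over the chains on the loop space. Indeed, filtering $V$ by its truncations reduces this to duality with the constant coefficients $H_*(V)$.

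\begin{lemma}
\label{lem:dual}
There is a homotopy fibration of spectra
\[\Sigma^{n-1}\Sec(\Sigma^\infty G_+)\xrightarrow{\ \tilde f^*\ }\Sigma^\infty G_+\xrightarrow{\ \epsilon\ }S^0\]
in which $\epsilon$ is a left homotopy inverse of the unit $\eta$. Consequently, with coefficients in a field, for each homogeneous $t\in\widetilde H_*(G)$ there is a homogeneous left $H_*(G)$-linear map
\[\theta_t\colon\widetilde H_*(G)\to H_*(G)\quad\text{with}\quad\theta_t(\omega)=t.\]
\end{lemma}

\begin{proof}
The map $\tilde f^*$ restricts sections from $(\Mb,*)$ to $(S^{n-1},*)$. Its cofibre is therefore the $n$-fold suspension of the spectrum of sections over $(\Mb,S^{n-1})$. By duality, this cofibre has the homology of $\Mb$ with coefficients in $C_*(G)$, which is $H_*(EG)$. It is bounded below, so it is $S^0$. The augmentation $\Sigma^\infty G_+\to H\ZZ$ carries $\epsilon\circ\eta$ to the coboundary $H^{n-1}(S^{n-1})\to H^n(\Mb,S^{n-1})$. This is an isomorphism, so $\epsilon\circ\eta$ has degree $\pm1$, and we fix the sign to be $+1$.

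In homology $\epsilon$ kills $t$. So $t$ comes from a homology class of $\Sec(\Sigma^\infty G_+)$, that is, from a derived $C_*(G)$-linear map $\widetilde C_*(C)\to C_*(G)$. Up to sign, $\theta_t$ is the map it induces in homology.
\end{proof}

We write $K^+$ for the augmentation ideal of a connected algebra $K$. The next lemma is a graded form of a standard fact about integrals in Hopf algebras.

\begin{lemma}
\label{lem:integral}
Let $K$ be a sub-Hopf algebra of a connected cocommutative Hopf algebra $H$ over a field. If $a\in H$ is nonzero and homogeneous and $aK^+=0$, then $K_l=0$ for all $l>|a|$.
\end{lemma}

\begin{proof}
Let $y\in K_l$, write $\Delta y=\sum y'\otimes y''$, and let $\chi$ be the antipode. Cocommutativity gives $1\otimes y=\sum\Delta(y')(\chi y''\otimes1)$. Multiplying on the left by $\Delta(a)$ yields
\[\Delta(a)(1\otimes y)=\Delta(a)(\chi y\otimes 1).\]
In bidegree $(|a|,l)$ the left side is $a\otimes y$. The right side is zero there if $l>|a|$.
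\end{proof}

For the rest of the section use coefficients in $\KK$. Put $B=H_*(G)$ and $H=H_*(\Omega M)$, let $K\subseteq H$ be the image of $B$, and let
\[d=\sup\{l\mid K_l\neq0\}\in[0,\infty].\]
Write $V(z)$ for the Poincar\'e series of a graded vector space $V$. Series are compared coefficientwise.

\begin{proposition}
\label{prop:free}
We have $B(z)\geq K(z)/\bigl(1-z^{n-2}K_{<d}(z)\bigr)$.
\end{proposition}

\begin{proof}
Let $N$ be the Hopf kernel of $B\to K$. It is a normal sub-Hopf algebra and contains the primitive element $\omega$. By~\cite[\S4]{MM}, $B\cong N\otimes K$ as left $N$-modules, and the ordinary kernel is $J=N^+B$. For each $a$ in a homogeneous basis of $K_{<d}$, choose a lift $b\in B$ and put
\[\omega_a=\sum\pm\, b'\,\omega\,\chi(b'')\in N^+.\]
Since $\theta_t$ is left linear, $\theta_t(JB^+)\subseteq J$. Hence $\theta_t(\omega_a)\equiv\pm bt$ modulo $J$.

We claim that the $\omega_a$ are left linearly independent over $N$. Suppose that $\sum n_a\omega_a=0$ is a nontrivial homogeneous relation, and let $l$ be the least degree of a nonzero $n_a$. Apply $\theta_t$ and pass to $N_{\geq l}B/N_{>l}B\cong N_l\otimes K$. This gives
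\[\sum_{|n_a|=l}n_a\otimes a\bar t=0,\]
where $\bar t$ is the image of $t$ in $K$. The signs agree because all $a$ in the sum have the same degree. The equation holds for every $\bar t\in K^+$. Applying a linear functional on $N_l$ gives a nonzero element of $K_{<d}$ that annihilates $K^+$, contrary to Lemma~\ref{lem:integral}.

By grouping words according to their last letter and inducting on length, the claim implies that the $\omega_a$ generate a free associative subalgebra of $N$. The inequality follows from $B(z)=N(z)K(z)$.
\end{proof}

\begin{proposition}
\label{prop:gap}
If $f$ is not $\KK$-inert, then $d$ is finite and $H_l=K_l$ for all $l<d+n-1$.
\end{proposition}

\begin{proof}
Let $e$ be least with $K_e\neq H_e$. In the Serre spectral sequence of the principal fibration $\Omega F\to G\to\Omega M$, a nonzero differential leaves bidegree $(e,0)$. So $\dim B_{e-1}$ is strictly less than the coefficient of $z^{e-1}$ in $H(z)\cdot H_*(\Omega F)(z)$. By Lemma~\ref{lem:fibre} and the cobar construction, $H_*(\Omega F)(z)\leq 1/(1-z^{n-2}H(z))$. As $H$ and $K$ agree below degree $e$, it follows that $\dim B_{e-1}$ is strictly less than the coefficient of $z^{e-1}$ in $K(z)/(1-z^{n-2}K(z))$.

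If $e-1<d+n-2$, this coefficient is unchanged when $K$ is replaced by $K_{<d}$ in the denominator. That contradicts Proposition~\ref{prop:free}. Hence $e\geq d+n-1$.
\end{proof}

We use the following theorem, due to Sullivan in characteristic zero and to McCleary~\cite{Mc} in positive characteristic; see also~\cite{Sa}. If $X$ is a simply-connected finite complex and $H^*(X;\KK)$ is not monogenic, then the numbers $\dim H_l(\Omega X;\KK)$ are unbounded.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Suppose that $f$ is not $\KK$-inert. Let $A=C_*(\Omega M)$, let $A'=\tau_{\leq d}A$ be its truncation, and let $I$ be the kernel of $A\to A'$. By Proposition~\ref{prop:gap}, $H_*(A')\cong K$ and $H_l(I)=0$ for $l<n+d-1$. Therefore $\Tor^A(\KK,A')$ and $\Tor^A(A',\KK)$ are $\KK$ in degree $0$ and vanish in all other degrees below $n+d$.

The finite-dimensional connected Hopf algebra $K$ is a Frobenius algebra with top degree $d$. A functional on $K_d$ thus gives a quasi-isomorphism of left $A$-modules from $A'$ to the $d$-fold suspension of its linear dual. Combining this with Poincar\'e duality for $M$, with coefficients in $A'$, gives
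\[\Tor^A_l(\KK,A')\cong\Tor^A_{n+d-l}(A',\KK)^*.\]
So $\Tor^A(\KK,A')$ is $\KK$ in degrees $0$ and $n+d$, and zero otherwise. Hence $\Tor^A(\KK,I)$ is one-dimensional and lies in degree $n+d-1$. The minimal semifree resolution of $I$ then has one generator, so $I\simeq\Sigma^{n+d-1}A$. It follows that $H_{l+n+d-1}\cong H_l$ for all $l\geq0$. The Betti numbers of $\Omega M$ are thus bounded, and $H^*(M)$ is monogenic.

Conversely, suppose that $H^*(M)$ is monogenic. Then $H^*(\Mb)$ is trivial or a truncated polynomial algebra on one generator. By the Eilenberg--Moore spectral sequence, $B(z)$ has bounded coefficients. If $f$ were $\KK$-inert then $K=H$, which is infinite-dimensional by Serre's theorem. Proposition~\ref{prop:free} would then make the coefficients of $B(z)$ unbounded.
\end{proof}

\section{Desuspending co-actions}
\label{sec:coact}

Fix an odd prime $p$, and let $R\subset\QQ$ be obtained from $\ZZ$ by inverting the primes less than $p$. Let $X$ be a simply-connected finite complex and put $G=\Omega X$. The homotopy fibre of the pinch map $X\vee Z\to X$ is the $G$-space $Z\wedge G_+$. So $\Sec(Z\wedge G_+)$ is the space of co-actions $X\to X\vee Z$. In this section we show that, in a range, every stable co-action comes from an actual one.

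We need the following facts about Goodwillie's Taylor tower.

\begin{enumerate}
\item[(G1)] The tower $U\to P_lU$ of the identity functor has $P_1U=QU$ and layers $\Omega^\infty\DD_lU$, where $\DD_lU=(\partial_l\wedge U^{\wedge l})_{h\Sigma_l}$ and $\partial_l$ is non-equivariantly a wedge of copies of $S^{1-l}$. It converges for simply-connected $U$~\cite{G,J,AM}. So if $U$ is $(c-1)$-connected, $c\geq2$, then $U\to P_{p-1}U$ is $(p(c-1)+1)$-connected.
\item[(G2)] For a reduced homotopy functor $\cC$ of pointed spaces there are homotopy fibrations $P_l\cC\to P_{l-1}\cC\to R_l\cC$, natural in $\cC$, with $R_l\cC$ homogeneous of degree $l$. Homogeneous functors have unique natural infinite deloopings, and $P_l$ and $R_l$ preserve finite homotopy limits. See~\cite[\S\S1--2]{G} and~\cite[\S6.1.2]{L}.
\item[(G3)] If $j\geq3$ is odd then, $R$-locally, $\DD_lS^j$ is contractible for $1<l<p$~\cite{AM}. Also $S^j\to QS^j$ is $(p(j+1)-3)$-connected, by Serre's estimate for the double suspension.
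\end{enumerate}

If $U$ is $R$-local and $l<p$, then $\DD_lU$ is a natural retract of $\partial_l\wedge U^{\wedge l}$. Consequently:
\begin{equation}
\label{eq:weight}
\text{a self-map of $U$ that is stably multiplication by $\lambda$ induces $\lambda^l$ on $\DD_lU$.}
\end{equation}
The same holds in the category of $G$-spectra.

The next proposition is the homotopy-theoretic counterpart of exponentiating a derivation.

\begin{proposition}
\label{prop:exp}
Let $Z$ be a simply-connected $R$-local suspension. Then
\[\pi_0\Sec(P_{p-1}(Z\wedge G_+))\longrightarrow\pi_0\Sec(Q(Z\wedge G_+))\]
is surjective.
\end{proposition}

\begin{proof}
Consider the reduced functor $\cC(Y)=\Sec(Y\wedge G_+)$. Its value is the space of self-maps of $X\vee Y$ under $Y$ and over $X$. This is a monoid under composition, with the base point as unit. The monoid structure is natural, since $\cC(Y)\to\cC(Y')$ is given by pushing out along $Y\to Y'$.

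Smashing with $G_+$ preserves homotopy colimits and $\Sec$ is a finite homotopy limit. Hence
\[P_l\cC(Y)\simeq\Sec(P_l(Y\wedge G_+)),\qquad R_l\cC(Y)\simeq\Omega^\infty\Sigma\Sec(\DD_l(Y\wedge G_+)).\]
By (G2), the fibrations $P_l\cC\to P_{l-1}\cC\to R_l\cC$ are fibrations of monoids. On $R_l\cC$ and on the layer $\Omega R_l\cC$, the multiplication is a unital infinite loop map, so it induces the usual addition on homotopy groups.

Put $\Pi_l=\pi_0P_l\cC(Z)$. We show by induction on $l<p$ that $\Pi_l$ is a group and that $\Pi_l\to\Pi_{l-1}$ is surjective. This is clear for $l=1$. For $l\geq2$, the obstruction to surjectivity is a homomorphism
\[o\colon\Pi_{l-1}\longrightarrow\pi_0R_l\cC(Z)\]
to an $R$-module. For a positive integer $\lambda$, let $\psi_\lambda$ be the degree $\lambda$ map of the suspension $Z$. By~\eqref{eq:weight}, $o(\psi_\lambda c)=\lambda^lo(c)$.

Let $N_k$ be the kernel of $\Pi_{l-1}\to\Pi_k$, so $N_{l-1}$ is trivial and $N_0=\Pi_{l-1}$. Suppose that $o$ vanishes on $N_k$, where $1\leq k<l$, and let $c\in N_{k-1}$. The image of $c$ in $\Pi_k$ comes from the $k$-th layer, on which $\psi_\lambda$ acts by $\lambda^k$. So $(\psi_\lambda c)\,c^{-\lambda^k}\in N_k$, and
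\[(\lambda^l-\lambda^k)\,o(c)=0\quad\text{for all }\lambda.\]
If $q\geq p$ is prime and $\lambda$ is a primitive root modulo $q$, then $q$ does not divide $\lambda^l-\lambda^k$, because $0<l-k<q-1$. These integers therefore generate the unit ideal of $R$, and $o(c)=0$. By descending induction on $k$ we get $o=0$.

Thus $\Pi_l$ surjects onto the group $\Pi_{l-1}$. The preimage of the unit is the image of a group, so every element of $\Pi_l$ has a right inverse, and $\Pi_l$ is a group.
\end{proof}

\begin{corollary}
\label{cor:coact}
Let $X$ be $(m-1)$-connected, $m\geq 2$, of dimension $D\leq m+2p-3$. Let $Z=S^j\vee Z'$, localised at $R$, where $j\geq3$ and $Z'$ is a $(j+m-2)$-connected suspension. Suppose that either
\begin{enumerate}
\item[(a)] $j\geq m$, or
\item[(b)] $j$ is odd and $D\leq 4p-3$.
\end{enumerate}
Then every map of $G$-spectra $\Sigma^\infty C\to\Sigma^\infty Z\wedge G_+$ is the stabilisation of a $G$-map $C\to Z\wedge G_+$.
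\end{corollary}

\begin{proof}
Put $U=Z\wedge G_+$. By Proposition~\ref{prop:exp}, it suffices to show that $U\to P_{p-1}U$ is $D$-connected. In case (a) this follows from (G1), since $p(j-1)+1\geq j+2(p-1)>D$.

In case (b), write $U\simeq S^j\vee U'$ non-equivariantly, with $U'$ being $(j+m-2)$-connected. For $l\geq p$, the complement of $\DD_lS^j$ in $\DD_lU$ has no homotopy below degree $l(j-1)+m\geq 2p+m>D$. So the fibres of $U\to P_{p-1}U$ and $S^j\to P_{p-1}S^j$ have the same homotopy groups below degree $D$. By (G3), the second map is $(4p-3)$-connected.
\end{proof}

\section{A splitting of suspended loop spaces}
\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. Keep $p$ and $R$ as in Section~\ref{sec:coact}. Spheres are counted as Moore spaces. Let $\cW$ be the class of $R$-local spaces homotopy equivalent to a finite type wedge of simply-connected Moore spaces. We use three standard properties.

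\begin{enumerate}
\item[(W1)] Every homomorphism between the reduced homology groups of two spaces in $\cW$ is induced by a map.
\item[(W2)] Since $2$ is inverted, $\cW$ is closed under smashing with $S^l$ for $l\geq0$, and with $S^l\cup_re^{l+1}$ for $l\geq1$~\cite{N}.
\item[(W3)] Let $Y$ be simply-connected, $R$-local and of finite type. If its Hurewicz map is split surjective in degrees at most $c$, then some map $V\to Y$ with $V\in\cW$ is a homology isomorphism in those degrees. In particular, $Y\in\cW$ exactly when the Hurewicz map is split surjective in all degrees. This can be checked one prime at a time.
\end{enumerate}

\begin{lemma}
\label{lem:narrow}
A finite spectrum $E$ with cells in dimensions $c,\ldots,c+2p-3$ is $R$-locally a wedge of Moore spectra.
\end{lemma}

\begin{proof}
Let $E'$ be a wedge of Moore spectra with the same homology and with cells in the same range. Then $\Map(E',E)$ has no cells below dimension $3-2p$. Since $\pi_l^S\otimes R=0$ for $0<l<2p-3$, its Hurewicz map is surjective in degree $0$. So a chain equivalence from $E'$ to $E$ is realised by a map.
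\end{proof}

Let $X$ be as in Theorem~\ref{thm:split}, with its positive-dimensional cells in dimensions $m,\ldots,D$, where $D\leq m+2p-3$. The hypothesis persists when $p$ is increased, so by (W3) it is enough to prove the theorem at $p$. For the rest of the section everything is $p$-local.

Put $G=\Omega X$ and $A=C_*(G;\ZZ_{(p)})$, and fix $e\geq0$. The plan is to realise the module $\tau_{\leq e}A$ by an action of $G$ on a wedge of Moore spaces. Let $A_a=\tau_{\geq a}\tau_{\leq e}A$ and $H_a=H_a(A_0)$. Since $G$ is connected, there are exact triangles of $A$-modules
\begin{equation}
\label{eq:post}
\Sigma^{a-1}H_a\xrightarrow{\ \kappa_a\ }A_{a+1}\longrightarrow A_a
\end{equation}
in which $H_a$ has the trivial action. Let $L_a$ be the Moore spectrum with homology $H_a$ in degree $a$, with the trivial action.

\begin{lemma}
\label{lem:stable}
There are $G$-spectra $W_a$, contractible for $a>e$, and homotopy cofibrations of $G$-spectra $\Sigma^{-1}L_a\to W_{a+1}\to W_a$ which induce~\eqref{eq:post} on chains.
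\end{lemma}

\begin{proof}
We use descending induction on $a$, and must realise $\kappa_a$. For $c>a$ put $V_c=\Map(\Sigma^{-1}L_a,W_c)$. This has no cells below dimension $c-a$. In particular $H_0(V_{a+1})=0$, so $\kappa_a$ comes from $H_0(\Sec V_{a+1})$.

Put $b=a+m-1$. The homology of $V_{a+1}/V_b$ vanishes above degree $m-1$. As $X$ has no cells in dimensions $1,\ldots,m-1$, we get $H_0(\Sec(V_{a+1}/V_b))=0$. So $\kappa_a$ comes from $H_0(E)$, where $E=\Sec V_b$. It remains to show that $\pi_0(E)\to H_0(E)$ is surjective.

Let $\overline S$ be the fibre of $S^0\to H\ZZ_{(p)}$, which has no homotopy below degree $2p-3$. The obstruction to surjectivity is the boundary map $H_0(E)\to\pi_{-1}(\overline S\wedge E)$. Consider the cofibration
\[\Sec V_{b+1}\longrightarrow E\longrightarrow E'=\Map(X\wedge\Sigma^{-1}L_a,L_b),\]
where the last term has this form because $G$ acts trivially on $W_b/W_{b+1}\simeq L_b$. The first term has no cells below dimension $m-D\geq3-2p$. Hence $\pi_{-1}(\overline S\wedge E)\to\pi_{-1}(\overline S\wedge E')$ is injective. By Lemma~\ref{lem:narrow}, $\Sigma^\infty X$ is a wedge of Moore spectra. Since $p$ is odd, so is $E'$. The boundary map therefore vanishes for $E'$, and by naturality it vanishes for $E$.
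\end{proof}

Let $\lambda$ be a primitive root modulo $p$. Write $S^1_\lambda$ for $K(\ZZ_{(p)},1)$, with the generator of $\ZZ$ acting through multiplication by $\lambda$.

\begin{lemma}
\label{lem:unstable}
There are pointed $(G\times\ZZ)$-spaces $Y_a$ such that $\Sigma^\infty Y_a\simeq S^1_\lambda\wedge\Sigma^2W_a$ equivariantly, and such that the underlying space of $Y_a$ is the wedge of the Moore spaces $M(H_b,b+3)$ for $b\geq a$.
\end{lemma}

\begin{proof}
Take $Y_a=*$ for $a>e$, and suppose that $Y=Y_{a+1}$ has been constructed. If $H_a=0$, put $Y_a=Y$. Otherwise $a=0$ or $a\geq m-1$. Let $U=S^1_\lambda\wedge M(H_a,a+1)$, with trivial $G$-action. Lemma~\ref{lem:stable} gives an equivariant stable map from $U$ to $Y$, that is, a $(G\times\ZZ)$-map $U\to QY$. We lift it to $Y$.

Let $1<l<p$. By~\eqref{eq:weight}, the generator of $\ZZ$ acts by $\lambda^{l-1}$ on the homotopy groups of the spectrum $\Map(U,\DD_lY)$. As $\lambda^{l-1}-1$ is a unit, the homotopy fixed points under $\ZZ$ are contractible, and hence so are those under $G\times\ZZ$. By (G2), the map lifts equivariantly to $P_{p-1}Y$.

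Put $c=m+2$ if $a=0$, and $c=a+4$ otherwise. Then $Y$ is $(c-1)$-connected, $\dim U\leq c-1$, and $c-1\geq m+1$. Since $(p-1)(m+1)\geq m+2p-3\geq D$, we have
\[\dim U+\dim(X\times S^1)\leq (c-1)+D+1\leq p(c-1)+1.\]
The classifying space of $G\times\ZZ$ is $X\times S^1$, so by (G1) the map lifts to an equivariant map $U\to Y$. Let $Y_a$ be its cofibre, which has the required stabilisation. Non-equivariantly $U\to Y$ is null homotopic for dimensional reasons, so $Y_a\simeq Y\vee\Sigma U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The inclusion $S^3\to Y_0$ of the bottom cell extends to a $G$-map $S^3\wedge G_+\to Y_0$. On chains this is an $A$-linear map $\Sigma^3A\to\Sigma^3\tau_{\leq e}A$ which sends $1$ to a unit multiple of $1$. It is thus a homology isomorphism through degree $e+3$ and surjective in all degrees, so it is $(e+4)$-connected. As $Y_0$ is a wedge of Moore spaces, the Hurewicz map of $S^3\wedge G_+\simeq S^3\vee\Sigma^3G$ is split surjective through degree $e+3$. Since $e$ was arbitrary, (W3) completes the proof.
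\end{proof}

\section{Local inertness}
\label{sec:local}

We now prove Theorem~\ref{thm:main}. Let $M$ satisfy its hypotheses, and let $s$ be the least positive degree with $H^s(M;\QQ)\neq0$. Then $m\leq s\leq n/2$. Let $p$ be the least odd prime greater than $(n-2m+2)/2$. By duality, $\Mb$ is homotopy equivalent to a complex of dimension at most
\[n-m\leq m+2p-3.\]
Enlarge $R$ by also inverting $h(M)$, and work $R$-locally. The results of Sections~\ref{sec:coact} and~\ref{sec:split} remain valid over this ring, and apply to $X=\Mb$ and $G=\Omega\Mb$. Note that $H_l(G)\cong H_l(\Omega M)$ for $l\leq n-3$, and that $H_{n-2}(\Omega M)\cong H_{n-2}(G)/R\omega$.

Throughout, $q$ denotes a prime that is not invertible in $R$. We write $E^r$, $1\leq r\leq\infty$, for the pages of the mod $q$ homology Bockstein spectral sequence. Each $E^r(\Omega M)$ is a connected cocommutative Hopf algebra, and $E^\infty(\Omega M)=(H_*(\Omega M)/\text{torsion})\otimes\FF_q$~\cite{Br}. The first task is to find a class of low degree that is not nilpotent on any page.

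\begin{lemma}
\label{lem:powers}
Let $y\in H_*(\Omega M;R)$ have positive even degree and be rationally primitive. If $y$ is nonzero in $E^\infty$, then so are all its powers.
\end{lemma}

\begin{proof}
If $H^*(M;\FF_q)$ were monogenic, it would not be nonzero in two consecutive degrees. Then $H^*(M;\ZZ_{(q)})$ would be torsion-free and monogenic, contrary to the rational hypothesis. So by Theorem~\ref{thm:field}, $H^*(\Omega M;\FF_q)$ embeds in $H^*(G;\FF_q)$. By Theorem~\ref{thm:split} the reduced powers vanish there. Hence the $q$-th power of any class of positive even degree in $H^*(\Omega M;\ZZ_{(q)})$ is divisible by $q$.

Choose $\xi_0\in H^*(\Omega M;\ZZ_{(q)})$ with $\langle\xi_0,y\rangle=1$, and then classes with $q\xi_{t+1}=\xi_t^q$. Since $y$ is rationally primitive,
\[q^{1+q+\cdots+q^{t-1}}\langle\xi_t,y^{q^t}\rangle=\langle\xi_0^{q^t},y^{q^t}\rangle=(q^t)!.\]
The power of $q$ on the left is exactly the one dividing $(q^t)!$. So $\langle\xi_t,y^{q^t}\rangle$ is a unit, and $y^{q^t}\neq0$ in $E^\infty$ for all $t$.
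\end{proof}

\begin{lemma}
\label{lem:class}
Suppose that $n\geq5$. There are $k\geq2$ and $x\in H_{k-1}(\Omega M;R)$ such that, with $j=n-k$:
\begin{enumerate}
\item[(a)] $x$ is not nilpotent in $E^\infty$, for any $q$;
\item[(b)] $j\geq3$;
\item[(c)] either $j\geq m$, or $j$ is odd and $n-m\leq4p-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: either $n\leq3m-1$, or $n=2s$ with $s$ even.} Here there is a map $S^s\to\Mb$ whose Hurewicz image generates a free summand of $H_s(\Mb;R)$. If $n\leq3m-1$, this is because Lemma~\ref{lem:narrow} and Freudenthal's theorem give $\Mb\in\cW$. Otherwise it is because $h(M)$ is inverted. Let $k=s$ and let $x$ be the Hurewicz image of the adjoint. It is primitive and nonzero in $E^\infty$. As $j=n-s\geq n/2\geq m$, parts (b) and (c) hold.

If $s$ is odd, Lemma~\ref{lem:powers} gives (a). If $s$ is even then $x^2$ is primitive, and it suffices to show that $x^2\neq0$ in $E^\infty$. When $2s<n$, this holds because $S^s$ is a retract of $\Mb\in\cW$ and $2s-2\leq n-3$.

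When $2s=n$, Lemma~\ref{lem:narrow} and Freudenthal's theorem give a map $g\colon\Mb\to\bigvee S^s$ that induces the projection onto $V=H_s(M;R)/\text{torsion}$. Then $(\Omega g)_*$ maps $H_{n-2}(G)$ to $V\otimes V$. It sends $x^2$ to $v\otimes v$ for a basis element $v$. It sends $\omega$ to a tensor $\omega_0$ which, up to sign, represents the cup product pairing of $M$. Modulo $q$, the tensor $v\otimes v$ has rank $1$, while $\omega_0$ has rank $\dim H^s(M;\QQ)\geq2$. So the image of $x^2\in H_{n-2}(\Omega M)$ in the free module $(V\otimes V)/R\omega_0$ is not divisible by $q$, as required.

\emph{Case 2: all other $M$.} Now $n\geq3m$, so $m\leq n-2m\leq2p-3$ and $n-m\leq4p-6$. Let $k$ be the least odd integer with $\pi_k(M)\otimes\QQ\neq0$; there is one because $H^*(M;\QQ)$ is finite-dimensional and nontrivial. The minimal Sullivan model shows that, in degrees below $k$, the algebra $H^*=H^*(M;\QQ)$ is polynomial on generators of even degree. Rescale a nonzero primitive element of $H_{k-1}(\Omega M;\QQ)$ to obtain a generator $x$ of a free summand of $H_{k-1}(\Omega M;R)$. Lemma~\ref{lem:powers} gives (a).

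Suppose that $n$ is odd. One of $s$ and $n-s$ is odd, so $k\leq n-s$ and $j\geq s\geq m$. If $j=2$ then $s=2$ and $k=n-2\geq5$, so $H^4\neq0$. By duality $H^{n-4}\neq0$, although $n-4$ is odd and less than $k$. Hence $j\geq3$.

Suppose that $n$ is even. Then $j$ is odd, and we must exclude $k\geq n-1$. In that event $H^*$ is polynomial through degree $n-2$, so $s$ is even, and $2s\leq n-2$ since we are not in Case~1. Take $0\neq y\in H^s$. Multiplication by $y$ is injective on $H^l$ for $l+s\leq n-2$. By duality it maps onto $H^l$ for all $l\geq s+2$. Also $H^{s+1}=0$. If $\dim H^s=1$, it follows that $y$ generates $H^*$, which is excluded. If $y'\in H^s$ is independent of $y$, it follows that $y$ divides $(y')^2$, which is impossible in the polynomial range. Hence $j\geq3$.
\end{proof}

\begin{lemma}
\label{lem:bock}
Let $\mu$ be a map of bounded below $R$-local spectra of finite type that is injective on $E^r$ for all $q$ and all $1\leq r\leq\infty$. Then $\mu$ is split injective on homology with coefficients in $R$.
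\end{lemma}

\begin{proof}
Split injectivity is a local property, so consider one degree $\mu_*\colon N\to N'$ over $\ZZ_{(q)}$. Define functors
\[U_r(N)=(q^{r-1}N)[q]/(q^rN)[q],\qquad U_\infty(N)=(N/\text{torsion})\otimes\FF_q,\]
where $[q]$ denotes the subgroup killed by $q$. These are the image of the $r$-th Bockstein in $E^r$, and $E^\infty$, respectively. So each $U_r(\mu_*)$ is injective.

Write $N=\bigoplus N(r)$, with $N(r)$ free over $\ZZ/q^r$ and $N(\infty)$ free over $\ZZ_{(q)}$, and likewise for $N'$. Then $U_r(N)\cong N(r)/q$. So there is a diagonal map $\nu\colon N'\to N$ such that every $U_r(\nu\mu_*)$ is the identity. The $U_r(N)$ with $r$ finite are the quotients of a finite filtration of $N[q]$. Hence $\nu\mu_*$ is injective on $N[q]$, and so bijective on the finite torsion subgroup. It is also bijective on the free quotient, so it is an automorphism.
\end{proof}

\begin{proposition}
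\label{prop:phi}
Suppose that $n\geq5$. There are a finite wedge of spheres and Moore spaces $Z_0$ and a map
\[\varphi\colon F\longrightarrow\Sigma^3Z_0\wedge\Omega M_+\]
such that $\varphi\circ\partial$ is null homotopic and $\varphi$ is split injective in homology.
\end{proposition}

\begin{proof}
Take $k$, $j$ and $x$ from Lemma~\ref{lem:class}. Since $k-1\leq n-4$, we may regard $x$ as a class in $H_{k-1}(G)$. By Theorem~\ref{thm:split}, $\Sigma^\infty G$ is a wedge of Moore spectra. Let $T'$ be its $(k-m)$-skeleton and put $T=S^{k-1}\vee T'$. Let $\tau\colon T\to\Sigma^\infty G_+$ represent $x$ on the sphere and be the inclusion on $T'$. Write $T^\vee$ for the Spanier--Whitehead dual. Then
\[\Sigma^{n-1}T^\vee\simeq\Sigma^\infty Z,\qquad Z=S^j\vee Z',\]
where $Z'\in\cW$ has no cells below dimension $j+m-1$. In particular $Z=\Sigma^3Z_0$ with $Z_0$ as in the statement.

Replacing $\tau$ by $\tau-\eta\epsilon\tau$ does not change it in homology with any coefficients. After this replacement, Lemma~\ref{lem:dual} lifts $\tau$ to $\Sigma^{n-1}\Sec(\Sigma^\infty G_+)$. The adjoint of the lift is a map of $G$-spectra $\Sigma^\infty C\to\Sigma^\infty Z\wedge G_+$. By Corollary~\ref{cor:coact}, it comes from a $G$-map $C\to Z\wedge G_+$. Induce this along $\Omega i$ and define
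\[\varphi\colon F\longrightarrow F/\Omega M\longrightarrow Z\wedge\Omega M_+.\]
Then $\varphi\circ\partial$ is null homotopic.

By Lemma~\ref{lem:fibre}, $\varphi_*$ is identified, up to a shift, with the map induced by
\[\mu\colon\Sigma^\infty\Omega M_+\longrightarrow T^\vee\wedge\Omega M_+,\]
the adjoint of right multiplication by $\Omega i\circ\tau$. Suppose that a homogeneous $a\in E^r(\Omega M)$ is killed by $\mu$. Then $at=0$ for every $t$ in the image of $E^r(T)$. This image contains $x$ and all elements of degrees $1,\ldots,k-m$. Let $K$ be the subalgebra that these generate. As $\Omega M$ is $(m-2)$-connected, the reduced coproduct of $x$ involves only degrees at most $k-m$, so $K$ is a sub-Hopf algebra. It is infinite-dimensional by Lemma~\ref{lem:class}~(a). Since $aK^+=0$, Lemma~\ref{lem:integral} gives $a=0$. Now apply Lemma~\ref{lem:bock}.
\end{proof}

The dimension of $M$ may be too large for Theorem~\ref{thm:split} to apply to $\Omega M$. We therefore split the target of $\varphi$ and prove inertness together, by induction.

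\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n\geq5$, and let $\varphi\colon F\to Y=\Sigma^3Z_0\wedge\Omega M_+$ be as in Proposition~\ref{prop:phi}. We claim that $\partial$ is null homotopic on the $d$-skeleton of $\Omega M$ for every $d$. This is clear for $d=0$.

Assume the claim for $d$. Then the inclusion of the $d$-skeleton lifts to $G$, so $H_l(G)\to H_l(\Omega M)$ is split surjective for $l<d$. Since $S^3\wedge G_+\in\cW$, we obtain:
\begin{equation}
\label{eq:hur}
\text{the Hurewicz map of $S^3\wedge\Omega M_+$ is split surjective in degrees $\leq d+2$.}
\end{equation}
Apply (W3), smash with $Z_0$ and use (W2). This gives a $(d+2)$-connected map $V\to Y$ with $V\in\cW$. Let $F'$ be the $(d+2)$-skeleton of $F$. The restriction of $\varphi$ lifts to $\varphi'\colon F'\to V$, which is split injective on homology through degree $d+1$. Let $V'\in\cW$ have the homology of $F$ through degree $d+1$, and none above. By (W1) there is a map $\rho\colon V\to V'$ such that $\rho\circ\varphi'$ is a homology isomorphism through degree $d+1$. Thus $\rho\circ\varphi'$ is $(d+2)$-connected.

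The restriction of $\partial$ to the $(d+1)$-skeleton compresses to a map $\partial'$ into $F'$. Since $\varphi\circ\partial$ is null homotopic and $V\to Y$ is $(d+2)$-connected, $\varphi'\circ\partial'$ is null homotopic. Since $\rho\circ\varphi'$ is $(d+2)$-connected, $\partial'$ is null homotopic. This proves the claim.

Now~\eqref{eq:hur} holds for all $d$, so $Y\in\cW$. By (W1) there is a map $\rho\colon Y\to V''$, with $V''\in\cW$, such that $\rho\circ\varphi$ is a homology isomorphism and hence a homotopy equivalence. As $\varphi\circ\partial$ is null homotopic, so is $\partial$. Therefore $\Omega i$ has a right homotopy inverse.

It remains to treat $n=4$, where the result is known (see~\cite{H1}) and can be recovered as follows. Here $\Mb$ is a wedge of $2$-spheres, so $\Sigma G$ is a wedge of spheres. By Theorem~\ref{thm:field}, $H_*(G;\ZZ)$ surjects onto the homology of $\Omega M$ modulo each prime. So $H_*(\Omega M;\ZZ)$ is free and $H_*(G;\ZZ)$ surjects onto it. Hence $\Sigma\Omega i$ has a right homotopy inverse. The evaluation map $\Sigma\Omega M\to M$ then lifts to $\Mb$, and the adjoint of a lift is a right homotopy inverse for $\Omega i$.
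\end{proof}

\begin{remark}
The integer $h(M)$ is used only in Case~1 of Lemma~\ref{lem:class}. When $n=2s$ with $s$ even, the first odd rational homotopy group of $M$ is in degree $n-1$. The choice made in Case~2 would then give $j=1$, to which Corollary~\ref{cor:coact} does not apply.
\end{remark}

\section{An application to Moore's Conjecture}
\label{sec:moore}

Moore's Conjecture predicts that a rationally hyperbolic finite complex has no homotopy exponent at any prime. In~\cite[\S5]{BCHST} this is verified for $\Mb$ away from finitely many primes, including all torsion primes of $H_*(M;\ZZ)$, under the hypotheses of the inertness theorem there. Following the same line of argument, we extend it to the setting of Theorem~\ref{thm:main}. Recall that a space is \emph{$\ZZ/q^r$-hyperbolic} if the number of $\ZZ/q^r$-summands in its first $N$ homotopy groups grows exponentially with $N$.

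\begin{corollary}
\label{cor:moore}
Let $M$ be as in Theorem~\ref{thm:main}, and let $s$ be the least positive degree with $H^s(M;\QQ)\neq0$. After the localisation in that theorem, $\Omega(S^{n-1}\vee S^{n+s-2})$ is a retract of $\Omega\Mb$. Hence $\Mb$ is rationally hyperbolic, and at each remaining prime $q$ it is $\ZZ/q^r$-hyperbolic for all $r\geq1$ and has no homotopy exponent.
\end{corollary}

\begin{proof}
Since $f$ is inert, $\Omega\Mb\simeq\Omega M\times\Omega(S^{n-1}\wedge\Omega M_+)$ by~\cite[Proposition 3.5]{BT}. The proof of Theorem~\ref{thm:main} shows that $S^3\wedge\Omega M_+\in\cW$. As $H_{s-1}(\Omega M;\QQ)\neq0$, the wedge $S^{n-1}\vee S^{n+s-2}$ is a retract of $S^{n-1}\wedge\Omega M_+$. A wedge of two simply-connected spheres is rationally hyperbolic, and by Boyde~\cite{Bo} it is $\ZZ/q^r$-hyperbolic for all $q$ and $r$.
\end{proof}

\section{Sphere bundles and non-inert attaching maps}
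\label{sec:sharp}

Finally, we show that the bound in Theorem~\ref{thm:main} is attained. The examples are the sphere bundles of Mimura and Toda~\cite{MiT}. They are odd-primary analogues of $SU(3)$, whose non-inertness is discussed in~\cite{BCHST}.

\begin{proposition}
\label{prop:sharp}
Let $m\geq3$ be odd and let $p$ be an odd prime. There is a closed smooth $(m-1)$-connected manifold $M$ of dimension $n=2m+2p-2$, with the integral cohomology ring of $S^m\times S^{n-m}$, such that $f$ is $\KK$-inert for every field $\KK$ but is not inert at $p=(n-2m+2)/2$.
\end{proposition}

\begin{proof}
Let $\alpha_1\in\pi_{m+2p-3}(S^m)$ be an element of order $p$, detected by $\mathcal P^1$. Let $M$ be the total space of the pullback of the unit tangent bundle of $S^{m+1}$ along $\Sigma\alpha_1$. This is an $S^m$-bundle over $S^{m+2p-2}$ with the stated cohomology, and $\Mb\simeq S^m\cup_{2\alpha_1}e^{m+2p-2}$ at $p$. Theorem~\ref{thm:field} gives $\KK$-inertness.

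By the Adams--Hilton model~\cite{AH}, $H_*(\Omega\Mb;\FF_p)$ is the tensor algebra $T(u,v)$, where $|u|=m-1$ and $|v|=m+2p-3$ are even. The dual operation $\mathcal P^1_*$ is a derivation. After rescaling, $\mathcal P^1_*v=u$ and $\mathcal P^1_*u=0$.

The Serre spectral sequence of the looped bundle is concentrated in even degrees. So $H_*(\Omega M;\ZZ)$ is torsion-free, with the Poincar\'e series of a polynomial algebra on $u$ and $v$. It is commutative, since $M$ is rationally a product of two odd spheres. As $(\Omega i)_*$ is surjective modulo $p$, it is the abelianisation $T(u,v)\to\FF_p[u,v]$.

Suppose that $\sigma$ is a $p$-local right homotopy inverse of $\Omega i$, and put $y=\sigma_*(v^p)$. In $\FF_p[u,v]$ we have $\mathcal P^1_*(v^p)=puv^{p-1}=0$, so $\mathcal P^1_*y=0$. On the other hand, the word $v^p$ has coefficient $1$ in $y$, and it is the only word whose image under $\mathcal P^1_*$ involves the word $uv^{p-1}$. So $\mathcal P^1_*y\neq0$, a contradiction.
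\end{proof}

\end{document}
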